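# A short proof that a critical Hamiltonian system in the ball has infinitely many sign-changing solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Xuanyuan proved that a linearly perturbed critical Lane–Emden system in the ball has infinitely many sign-changing solutions with unbounded energy. They assume 7 ≤ N ≤ 11 and that a nondegenerate positive radial solution exists. We give a four-step variational proof. It needs no positive solution, no nondegeneracy, no smallness of the perturbation and no upper bound on N. In a separate section we give a shorter construction of their crown-shaped solutions.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, and let $1<p\le q$ satisfy $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. We study

$$
-\Delta u=f(v),\quad -\Delta v=g(u)\ \text{ in }B,\qquad u=v=0\ \text{ on }\partial B, \tag{1}
$$

where $f(v)=|v|^{p-1}v$ and $g(u)=|u|^{q-1}u+\lambda u$. Let $F,G$ be the primitives of $f,g$ vanishing at $0$. The energy is

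$$
I(u,v)=\int_B\big(\nabla u\cdot\nabla v-F(v)-G(u)\big).
$$

### Known results

For the scalar Brezis–Nirenberg problem [BN] in symmetric domains with $N\ge4$, Fortunato and Jannelli [FJ] found infinitely many solutions with unbounded energy. Existence results for perturbed critical Hamiltonian systems are due to Hulshof, Mitidieri and van der Vorst [HMV], Kim and Pistoia [KP], and Guimarães and dos Santos [GS]. For sign-changing solutions of (1), the best result I know is the following. There $\lambda=\epsilon\beta_2$, with $\beta_2>0$ and $\epsilon>0$ small.

**Theorem A** (Guo–Xuanyuan [GX, Theorem 1.1]). *Assume:*

- **(P)** *Either $N=7$ and $\frac{11+\sqrt{57}}{16}<p<\frac75$, or $8\le N\le11$ and $1<p<\min\{\frac N{N-2},\frac{N+6}{2(N-3)}\}$.*
- **(H)** *Problem (1) has a positive radial solution $(u_0,v_0)$ such that $-\Delta\phi=f'(v_0)\psi$, $-\Delta\psi=g'(u_0)\phi$ has only the zero solution in $H_0^1(B)^2$.*

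*Then (1) has infinitely many sign-changing solutions, with arbitrarily large energy.*

The only proof I know is the Lyapunov–Schmidt reduction in [GX]. Hypothesis (H) is verified there for $N\ge8$, $p<\frac{N-1}{N-2}$ and small $\lambda$. In the other cases it remains an assumption.

### What is new

**Theorem 1.** *Let $\lambda>0$ and $q<\min\{p+2,\,N-1\}$. There is $c>0$ such that, for every integer $k\ge1$, problem (1) has a solution $(u_k,v_k)\in C^2(\overline B)^2$ with both components sign-changing and $I(u_k,v_k)\ge ck$.*

**Theorem 1 contains Theorem A.** On the hyperbola, $q$ decreases as $p$ increases.

- If $N\ge8$, then $q<\frac{N+4}{N-4}\le3$, so every pair $1<p\le q$ is allowed.
- If $N=7$, then (P) gives $p>\frac87$, so $q<\frac{79}{26}<\frac{22}7<\min\{p+2,6\}$.

Section 2 is the complete proof of Theorem 1, and hence of Theorem A. It uses one test function and the mountain pass lemma on a sector of the ball.

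The solutions of Theorem 1 differ from those of [GX, Theorem 1.3], which look like $(u_0,v_0)$ crowned by $k$ negative bubbles. Section 3 recovers that description too, in a larger range when $N=7$. It is not needed for Theorem A.

The use of sectors comes from [FJ], and the weak-limit argument from [BN]. Eliminating one unknown is the usual reduction by inversion; see [L, GS]. The regularity step is of Brezis–Kato type [BK]. No lemma proved in [GX] is used.

### Notation and standard facts

Put $s=\frac{p+1}p$, $a=\frac N{q+1}$, $b=\frac N{p+1}$ and $m=p(N-2)-2$. Then $s<2<q+1$ and

$$
\tfrac1s-\tfrac1{q+1}=\tfrac2N,\qquad a+b=N-2,\qquad pb=a+2,\qquad qa=b+2,\qquad m=(p+1)a .
$$

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $K$ be the inverse of the Dirichlet operator $-\Delta$ on $B$. We use the usual $L^\beta$, Sobolev and Schauder estimates for $K$.

We also use the ground state $(U,V)$ of $-\Delta U=V^p$, $-\Delta V=U^q$ in $\mathbb R^N$. By Lions [L, Corollary I.2], it exists, is positive, radial and decreasing, and $U$ is extremal for the embedding $\dot W^{2,s}\subset L^{q+1}$. With $M=\int U^{q+1}=\int V^{p+1}$, extremality reads

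$$
M^{2/N}\|\Gamma*h\|_{L^{q+1}(\mathbb R^N)}\le\|h\|_{L^s(\mathbb R^N)}. \tag{2}
$$

By Hulshof and van der Vorst [HV, Theorem 2],

$$
V(y)\asymp(1+|y|)^{2-N},\qquad U(y)\asymp(1+|y|)^{-\min\{m,N-2\}}, \tag{3}
$$

with an extra factor $\log(2+|y|)$ for $U$ if $m=N-2$. Since $qm>N$ and $q(N-2)>N$, the number $A=\int U^q$ is finite. We write

$$
U_{\xi,\delta}=\delta^{-a}U\big(\tfrac{\cdot-\xi}\delta\big),\qquad V_{\xi,\delta}=\delta^{-b}V\big(\tfrac{\cdot-\xi}\delta\big).
$$

These pairs solve the same system, and $\int U_{\xi,\delta}^q=A\delta^a$.

## 2. Proof of Theorem 1

Let $\theta$ be the polar angle in the first two coordinates, and let $\Sigma=\{x\in B:0<\theta<\pi/k\}$. The reflections in the flat faces of $\Sigma$ generate a group of order $2k$ with fundamental domain $\Sigma$.

Call a function on $B$ *odd* if these reflections multiply it by $-1$. Every function on $\Sigma$ has a unique odd extension, and we identify the two. The maps $K$, $f$ and $g$ preserve oddness. In Steps 1–3, unmarked norms and integrals are over $\Sigma$.

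If $h$ is bounded and odd, then $Kh$ is continuous and vanishes on $\partial\Sigma$. The maximum principle gives $|Kh|\le\Gamma*(|h|\mathbf 1_\Sigma)$ in $\Sigma$. By (2), density and Hölder's inequality,

$$
M^{2/N}\|Kh\|_{q+1}\le\|h\|_s,\qquad \|Kh\|_2\le C\|h\|_s\qquad(h\in L^s(\Sigma)), \tag{4}
$$

with $C$ independent of $k$. The functional

$$
J(h)=\frac1s\|h\|_s^s-\int G(Kh)
$$

is $C^1$ on $L^s(\Sigma)$, with $J'(h)=f^{-1}(h)-Kg(Kh)\in L^{p+1}(\Sigma)$. If $J'(h)=0$, the odd functions $u=Kh$ and $v=f^{-1}(h)$ satisfy $u=Kf(v)$ and $v=Kg(u)$ in all of $B$. This is (1).

**Step 1: a path below the level $2M/N$.** Fix a ball $D=B(\xi,R)\subset\Sigma$. Let $h_\delta=V_{\xi,\delta}^p\mathbf 1_D$, and let $\eta=\delta^{-a}U(R/\delta)$ be the value of $U_{\xi,\delta}$ on $\partial D$.

We have $Kh_\delta\ge0$ in $\Sigma$, and $Kh_\delta-U_{\xi,\delta}$ is harmonic in $D$. Hence $Kh_\delta\ge(U_{\xi,\delta}-\eta)_+$ in $\Sigma$. The right side vanishes outside $D$, so convexity gives

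$$
\|Kh_\delta\|_{q+1}^{q+1}\ge\int_{\mathbb R^N}\Big(U_{\xi,\delta}^{q+1}-(q+1)\eta\, U_{\xi,\delta}^q\Big)=M-(q+1)A\,U(R/\delta).
$$

Also $\|h_\delta\|_s^s\le M$. Integrating over $B(\xi,\delta)$ gives $\|Kh_\delta\|_2^2\ge c\,\delta^{N-2a}$ for small $\delta$.

Since $N-2a=(q-1)a$, the hypothesis on $q$ says exactly that $N-2a<\min\{m,N-2\}$. So (3) gives $U(R/\delta)=o(\delta^{N-2a})$ as $\delta\to0$. Thus, for $t\ge0$,

$$
J(th_\delta)\le M\Big(\frac{t^s}s-\frac{t^{q+1}}{q+1}\Big)+\delta^{N-2a}\big(o(1)\,t^{q+1}-c\lambda t^2\big).
$$

The first term is at most $2M/N$, and it is negative at some fixed $t=T$. For small $\delta$, the second term is negative on $(0,T]$. Therefore

$$
J(Th_\delta)<0,\qquad \max_{0\le t\le T}J(th_\delta)<2M/N .
$$

**Step 2: a nonzero critical point.** By (4) and $s<2$, $J$ has a positive infimum on every small sphere about $0$. The mountain pass lemma without the Palais–Smale condition [BN, Theorem 2.2] gives a sequence with

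$$
J'(h_j)\to0,\qquad J(h_j)\to\ell\in(0,2M/N).
$$

The sequence is bounded, because

$$
J(h)-\tfrac12J'(h)h\ge\big(\tfrac1s-\tfrac12\big)\|h\|_s^s . \tag{5}
$$

Passing to subsequences, $h_j\rightharpoonup h$ in $L^s$, and $Kh_j\to Kh$ in $L^2$ and a.e. Then $g(Kh_j)\rightharpoonup g(Kh)$ in $L^{(q+1)/q}$. By compactness of $K$,

$$
f^{-1}(h_j)=Kg(Kh_j)+J'(h_j)\to Kg(Kh)\quad\text{in }L^1\text{ and a.e.}
$$

Weak and a.e. limits agree, so $h=f(Kg(Kh))$. That is, $J'(h)=0$.

Suppose $h=0$. Then $\|Kh_j\|_2\to0$. From $J'(h_j)h_j\to0$ and $J(h_j)\to\ell$, both $\|h_j\|_s^s$ and $\|Kh_j\|_{q+1}^{q+1}$ tend to $L=N\ell/2\in(0,M)$. But (4) gives $M^{2/N}L^{1/(q+1)}\le L^{1/s}$, which means $L\ge M$. This contradiction shows that $h\neq0$.

**Step 3: sign and energy.** The functions $u=Kh$ and $v=f^{-1}(h)$ are odd and nonzero, so both change sign. By $J'(h)h=0$ and (4),

$$
\|h\|_s^s\le C\big(\|h\|_s^2+\|h\|_s^{q+1}\big).
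$$

Hence $\|h\|_s\ge c>0$, with $c$ independent of $k$. Since $\int_B\nabla u\cdot\nabla v=\int_B|h|^s$, inequality (5) gives $I(u,v)=2kJ(h)\ge ck$.

**Step 4: regularity.** We work on $B$, where $u\in L^{q+1}$ and $v\in L^{p+1}$. Put

$$
P=|v|^{p-1},\qquad Q_j=(|u|^{q-1}+\lambda)\mathbf 1_{\{|u|>j\}},\qquad T_jw=K\big(P\,K(Q_jw)\big).
$$

Then $u=T_ju+w_j$, where $w_j=K\big(P\,K(g(u)\mathbf 1_{\{|u|\le j\}})\big)$.

Let $q+1\le\beta<\infty$, and write $\frac1\beta=\frac1{q+1}-\tau$, so that $0\le\tau<\frac1{q+1}\le\frac1{p+1}$. By the Hölder and Sobolev inequalities, the four operations in $T_j$ take $L^\beta$ successively to the Lebesgue spaces with reciprocal exponents

$$
\tfrac q{q+1}-\tau,\qquad \tfrac1{p+1}-\tau,\qquad \tfrac p{p+1}-\tau,\qquad \tfrac1{q+1}-\tau .
$$

Thus $\|T_j\|_{L^\beta\to L^\beta}\le C_\beta\|P\|_{\frac{p+1}{p-1}}\|Q_j\|_{\frac{q+1}{q-1}}\to0$. Also $w_j\in L^\beta$, because the inner potential is bounded and $\frac{p-1}{p+1}\le\frac p{p+1}-\tau$.

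For large $j$, $T_j$ is a contraction on both $L^{q+1}$ and $L^\beta$, so $u=\sum_{i\ge0}T_j^iw_j\in L^\beta$. As $\beta$ is arbitrary, elliptic estimates give $u,v\in C^2(\overline B)$.

This proves Theorem 1, and with it Theorem A. ∎

## 3. Supplement: the crown solutions

Given $k$, $r\in(0,1)$ and $\delta>0$, let $\xi_j=(re^{2\pi i(j-1)/k},0)\in\mathbb C\times\mathbb R^{N-2}$ for $1\le j\le k$. Put $U_j=U_{\xi_j,\delta}$, $V_j=V_{\xi_j,\delta}$ and

$$
\widetilde W=K\sum_jU_j^q,\qquad \widetilde Z=K(\widetilde W^p),\qquad d(x)=\min_j|x-\xi_j|,\qquad \rho=\delta+d .
$$

The pair $(\widetilde Z,\widetilde W)$ is the pair $(PU,PV)$ of [GX], with $\mu=1/\delta$.

**Theorem 2.** *Let $N\ge7$, $1<p<\frac N{N-2}$ and $q>2$, and assume (H). Let $r_0$ maximize $r^au_0(r)$ on $[0,1]$. For all large $k$, problem (1) has a classical solution*

$$
(u_k,v_k)=(u_0,v_0)-(\widetilde Z,\widetilde W)-(\phi,\psi),
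$$

*with $r=r_k\to r_0$, $\delta=\delta_k\asymp k^{-(p+1)/p}$ and $\sup_B(\rho^a|\phi|+\rho^b|\psi|)=o(\delta^{a/2})$. Both components change sign, and $I(u_k,v_k)=I(u_0,v_0)+\frac{2M}Nk+o(1)$.*

For $N\ge8$ this range of exponents is exactly (P). For $N=7$ it is all of $1<p<\frac75$. The weights in [GX] are at least $ck^{-1}\rho^{-a}$ and $ck^{-1}\rho^{-b}$, and $k\delta^{a/2}\to0$. So the remainder also tends to zero in their norm.

We keep the ansatz of [GX], which builds on [DMPP, WY, KP, GKPY], and shorten the argument in two ways.

1. We use the scale-invariant weights $\rho^{-a},\rho^{-b}$ and a three-region compactness argument, as is customary in geometric gluing [MP]. No Green function of the linearized system is needed.
2. We do not compute the interaction between the bubbles. Two-sided bounds suffice, by dilation invariance, which is also exploited in [GKPY].

We need one more published result [FKP]: *every solution of $-\Delta\Phi=pV^{p-1}\Psi$, $-\Delta\Psi=qU^{q-1}\Phi$ in $\mathbb R^N$ that tends to zero at infinity is a linear combination of the pairs $(\partial_iU,\partial_iV)$ and $(aU+y\cdot\nabla U,\ bV+y\cdot\nabla V)$.*

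### 3.1 Setting

The pair $(u_0,v_0)$ is classical by Step 4, and it solves an analytic ODE on $(0,1)$. Hence $H(r)=Ar^au_0(r)$ is analytic and nonconstant there. Fix $0<r_-<r_0<r_+<1$ such that $r_0$ is its only maximum point in $[r_-,r_+]$.

Our parameters are $(r,t)\in\mathcal P=[r_-,r_+]\times[1/T,T]$, where $T$ is chosen in §3.4. Put

$$
\delta=rt\,k^{-(p+1)/p},\qquad n=m/p=N-2-2/p,\qquad \varepsilon=k^{-n}.
$$

Then $\delta^a=(rt)^a\varepsilon$, $\delta^{pa}k^m=(rt)^{pa}$, $k\delta\to0$ and $k\varepsilon\to0$. From now on $k$ is large. All constants and $o(\cdot)$ terms are uniform on $\mathcal P$, and may depend on $T$ unless stated otherwise.

The hypotheses give

$$
\tfrac N2-2<a<b<\tfrac N2,\qquad n>N-4,\qquad \tfrac n2<m-p<N-3,\qquad \kappa:=(p-1)(N-2)<2 .
$$

Also $m<N-2$. Integrating the radial equations and using (3), we get

$$
(1+|y|)|\nabla U|\le CU,\qquad (1+|y|)|\nabla V|\le CV. \tag{6}
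$$

Call a function *symmetric* if it is invariant under rotation by $2\pi/k$ and even in $x_2,\dots,x_N$. Let $X$ be the space of symmetric pairs in $C(\overline B)^2$, with the two norms

$$
\|(\phi,\psi)\|=\sup_B\big(\rho^a|\phi|+\rho^b|\psi|\big),\qquad \|e\|_*=\|\rho^2e\| .
$$

Finally, put

$$
W=\sum_jV_j,\qquad Z=\Gamma*W^p,\qquad \hat\rho=\tfrac1k+d,\qquad \omega=(k\hat\rho)^{p-m}\le1,
$$

and let $\Omega_1=\{x\in\mathbb R^N:d(x)=|x-\xi_1|\}$. By symmetry, pointwise estimates need only be checked in $\Omega_1$.

**Lemma 3.** *For $0<\gamma<N-3$ we have $\Gamma*\rho^{-\gamma-2}\le C\rho^{-\gamma}$, and likewise for $\hat\rho$, with $C=C(N,\gamma)$. Moreover, $\int_B\rho^{-\beta}\le C$ for $0<\beta<N-1$, and $\int_B\rho^{-N}\le Ck\log k$.*

*Proof.* The $\xi_j$ lie on a circle. So for $\tau\le R$, the set $\{d\le\tau\}$ meets any ball of radius $R$ in measure at most $CR\tau^{N-1}$. Hence $\int_{B(x,R)}d^{-\beta}\le CR^{N-\beta}$ for $0<\beta<N-1$. This gives the second claim.

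For the first, split the convolution at $x$ into $B(x,\rho(x)/2)$, where $\rho\ge\rho(x)/2$, and the dyadic annuli around it. The total is at most $C\sum_{i\ge0}(2^i\rho(x))^{-\gamma}$. The same argument applies to $\hat\rho$.

For the last claim, use $\rho^{-N}\le\sum_j(\delta+|x-\xi_j|)^{-N}$. ∎

**Lemma 4.** *In $\Omega_1$, with $C$ independent of $T$,*

$$
U_1\le C\delta^{pa}\rho^{-m},\qquad V_1\le C\delta^a\rho^{2-N},\qquad W-V_1\le C\delta^ak\hat\rho^{3-N}, \tag{7}
$$

$$
\sum_{j\ge2}U_j\le Z-U_1\le Ct^{pa}\omega . \tag{8}
$$

*In $B$ we have $0\le W-\widetilde W\le Ck\varepsilon$ and $0\le Z-\widetilde Z\le o(1)$. In $\Omega_1\cap B$, the function $w=\widetilde Z-U_1$ satisfies $|w|\le C\omega$.*

*Proof.* Let $x\in\Omega_1$, and let $\xi_j$ be $i$ steps from $\xi_1$ along the polygon, with $1\le i\le k/2$. Then $|x-\xi_j|\ge\max\{d,\frac12|\xi_j-\xi_1|\}\ge c(d+i/k)$. Hence

$$
\sum_{j\ge2}|x-\xi_j|^{-\beta}\le Ck\hat\rho^{1-\beta}\qquad(\beta>1).
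$$

With (3), this gives (7) and $\sum_{j\ge2}U_j\le Ct^{pa}\omega$.

Next, in $\Omega_1$,

$$
0\le W^p-\sum_jV_j^p\le C\big(V_1^{p-1}(W-V_1)+(W-V_1)^p\big).
$$

Put $\zeta(y)=|y|^{-\kappa}\mathbf 1_{\{|y|<1\}}$. Using (7) separately for $d\ge1/k$ and $d<1/k$, we get on all of $\mathbb R^N$

$$
W^p-\sum_jV_j^p\le C\delta^{pa}\Big(k^p\hat\rho^{-(m-p)-2}+k^{m+2}\sum_j\zeta(k(x-\xi_j))\Big).
$$

Since $\kappa<2$, we have $\Gamma*\zeta\le C(1+|y|)^{2-N}$. By Lemma 3,

$$
0\le Z-\sum_jU_j\le C\delta^{pa}k^m\Big(\omega+\sum_j(1+k|x-\xi_j|)^{2-N}\Big).
$$

The last sum is at most $C(k\hat\rho)^{3-N}\le C\omega$. This proves (8).

The function $W-\widetilde W$ is harmonic in $B$, with boundary values in $[0,Ck\varepsilon]$. The function $Z-\widetilde Z$ has nonnegative boundary values that are $o(1)$. Since $W\le Ck\varepsilon\rho^{2-N}$ in $B$,

$$
0\le-\Delta(Z-\widetilde Z)\le pW^{p-1}(W-\widetilde W)\le C(k\varepsilon)^p\rho^{-\kappa}.
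$$

Lemma 3 with a small $\gamma>0$ gives $0\le Z-\widetilde Z\le o(1)+C(k\varepsilon)^p\delta^{-\gamma}=o(1)$.

Finally, $w\le C\omega$ by (8). Where $d\le1/k$, we have $w\ge-o(1)$ and $\omega\ge c$. Elsewhere, $w\ge-U_1\ge-C\omega$. ∎

Put $\bar z=(\bar u,\bar v)=(\widetilde Z-u_0,\widetilde W-v_0)$ and $\mathcal F(u,v)=(f(v),g(u))$. By (7), $\rho^aU_1\le C(\delta/\rho)^{pa}$ and $\rho^bW\le C(\delta/\rho)^{a-1}$ in $\Omega_1$. As $a>3/2$, it follows that

$$
\rho^a|\bar u|+\rho^b|\bar v|\le C\big((\delta/\rho)^{1/2}+\rho^{1/2}\big)\le C\quad\text{in }B. \tag{9}
$$

### 3.2 Error and energy of the ansatz

**Lemma 5.** *The error $E=\Delta\bar z+\mathcal F(\bar z)$ satisfies $\|E\|_*\le C\varepsilon^{1/2+\sigma}$ for some $\sigma>0$.*

*Proof.* We have $E_1=f(\widetilde W-v_0)+f(v_0)-f(\widetilde W)$. Since $v_0$ is bounded,

$$
|f(y-v_0)+f(v_0)-f(y)|\le C\min\{y,y^{p-1}\}\qquad(y\ge0). \tag{10}
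$$

The minimum is increasing and subadditive in $y$, and it is at most $y^\theta$ for every $\theta\in[\frac12,1]$. From $0\le\widetilde W\le C(\varepsilon\rho^{2-N}+k\varepsilon\rho^{3-N})$ we get

$$
|E_1|\le C\Big(\varepsilon^{\frac N{2(N-2)}}+(k\varepsilon)^{\frac N{2(N-3)}}\Big)\rho^{-N/2}.
$$

This suffices, because $a+2>N/2$, $k\varepsilon\le\varepsilon^{(N-5)/(N-4)}$, and $N(N-5)>(N-3)(N-4)$ for $N\ge7$.

In $\Omega_1\cap B$ we have $E_2=g(U_1+w-u_0)+g(u_0)-\sum_jU_j^q$. Treating $U_1\le1$ and $U_1\ge1$ separately, Lemma 4 gives

$$
|E_2|\le C\big(U_1+U_1^{q-1}+\omega\big).
$$

Now $U_1\le C\varepsilon\rho^{-2a}$, $1+U_1\le C\rho^{-a}$ and $q>2$. Hence $U_1+U_1^{q-1}\le C\varepsilon\rho^{-qa}=C\varepsilon\rho^{-b-2}$. Also $\omega\le(k\rho)^{-\beta}\le Ck^{-\beta}\rho^{-b-2}$, where $\beta=\min\{m-p,b+2\}>n/2$. ∎

**Lemma 6.** *We have*

$$
I(\bar z)=I(u_0,v_0)+\tfrac{2M}Nk+k\varepsilon\big(t^aH(r)-D_k(t)+o(1)\big).
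$$

*Here $D_k$ does not depend on $r$. For large $k$ it satisfies $c_0t^m\le D_k(t)\le C_0t^m$, with $c_0,C_0>0$ independent of $T$.*

*Proof.* Integrate by parts, and use $\int_B\widetilde W^{p+1}=\int_B\widetilde Z\sum_jU_j^q$. This gives

$$
I(\bar z)-I(u_0,v_0)=\int_B\Big(\frac p{p+1}\widetilde Z\sum_jU_j^q-R_1-R_2\Big),
$$

where

$$
R_1=F(\widetilde W-v_0)-F(v_0)+f(v_0)\widetilde W-F(\widetilde W),\qquad R_2=G(\widetilde Z-u_0)-G(u_0)+g(u_0)\widetilde Z .
$$

Integrating (10) gives $|R_1|\le CW^p$. In $\Omega_1\cap B$,

$$
\widetilde Z\sum_jU_j^q=U_1^{q+1}+U_1^qw+O(U_1+\omega),
$$

$$
R_2=\frac{U_1^{q+1}}{q+1}+U_1^q(w-u_0)+O\big(U_1+U_1^2+U_1^{q-1}+\omega\big).
$$

The second formula is Taylor's formula where $U_1\ge1$. Where $U_1\le1$, each term in it is $O(U_1+\omega)$.

We check that all the remainders contribute $o(k\varepsilon)$.

- Since $p(N-2)<N$, we have $\int_BW^p\le(k\|V_1\|_{L^p(B)})^p\le C(k\varepsilon)^p$.
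- By Lemma 3, $\int_B\omega\le Ck^{p-m}=C(k\varepsilon)^p$.
- We have $\int_BU_1\le C\varepsilon^p$ and $\int_B U_1^q\le C\varepsilon$. By Hölder's inequality, $\int_BU_1^\beta=o(\varepsilon)$ for $1\le\beta<q$. This covers $\beta=1,\,2,\,q-1$.

Hence

$$
I(\bar z)-I(u_0,v_0)=k\int_{\Omega_1\cap B}\Big(\frac2NU_1^{q+1}+U_1^qu_0-\frac{U_1^qw}{p+1}\Big)+o(k\varepsilon).
$$

Let $B'=B(\xi_1,r/k)\subset\Omega_1\cap B$. Outside $B'$ we have $U_1\le C$, and $\int_{\mathbb R^N\setminus B'}U_1^q=o(\varepsilon)$ because $k\delta\to0$. On $B'$ we have $u_0=u_0(r)+o(1)$ and $w=Z-U_1+o(1)$. The expansion follows, with

$$
D_k(t)=\frac1{(p+1)\varepsilon}\int_{B'}U_1^q\,(Z-U_1).
$$

Changing $r$ at fixed $k,t$ dilates the centres, $\delta$ and $B'$ by one common factor. Both $U_1$ and $Z$ scale with weight $a$, and $(q+1)a=N$. So $D_k$ is independent of $r$.

On $B'$, (3) and (8) give $ct^{pa}\le U_2\le Z-U_1\le Ct^{pa}$. Also $\frac12A\delta^a\le\int_{B'}U_1^q\le A\delta^a$ for large $k$. Since $pa+a=m$, the bounds on $D_k$ follow. ∎

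### 3.3 The linear problem

Let $Y^1=(\partial_1U,\partial_1V)$ and $Y^2=(aU+y\cdot\nabla U,\ bV+y\cdot\nabla V)$. Their second components $Y_2^1,Y_2^2$ are linearly independent on $B$. Choose $\chi_1,\chi_2\in C_c^\infty(B)$, even in $y_2,\dots,y_N$, such that $\big(\int\chi_iY_2^l\big)_{i,l}$ is the identity matrix.

Let $\hat\chi_i$ be the symmetric function equal to $\delta^{-a-2}\chi_i((x-\xi_1)/\delta)$ in $\Omega_1$. For $\nu\in\mathbb R^2$, put $\Lambda\nu=(\nu_1\hat\chi_1+\nu_2\hat\chi_2,\,0)$.

**Lemma 7.** *For large $k$ and every $e\in X$, there are unique $z=(\phi,\psi)\in X$ and $\nu\in\mathbb R^2$ with*

$$
z=K\big(\mathcal F'(\bar z)z+e+\Lambda\nu\big),\qquad \int_B\hat\chi_i\psi=0\quad(i=1,2).
$$

*They satisfy $\|z\|+|\nu|\le C\|e\|_*$.*

*Proof.* The system is a compact perturbation of the identity on $X\times\mathbb R^2$. By the Fredholm alternative, it suffices to prove the estimate.

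If the estimate fails, there are $k\to\infty$, parameters in $\mathcal P$, and solutions with $\|z\|+|\nu|=1$ and $\|e\|_*\to0$. We pass to subsequences freely, and assume $r\to r_*$ and $\nu\to\nu^*$.

*Intermediate region.* Let $\eta=(p-1)/2<1/5$ and $\vartheta=(\delta/\rho)^\eta+\rho^\eta$. By (9), the two components of $\mathcal F'(\bar z)z+\Lambda\nu$ are bounded by $C\vartheta\rho^{-a-2}$ and $C\vartheta\rho^{-b-2}$. Lemma 3, with $\gamma=a,\ b,\ a\pm\eta,\ b\pm\eta$, gives

$$
\rho^a|\phi|+\rho^b|\psi|\le C\vartheta+o(1). \tag{11}
$$

*Near the centres.* By Lemma 4, $(\delta^a\bar u,\delta^b\bar v)(\xi_1+\delta y)\to(U,V)$ locally uniformly. By elliptic estimates, $(\delta^a\phi,\delta^b\psi)(\xi_1+\delta y)$ converges locally uniformly to a solution of

$$
-\Delta\Phi=pV^{p-1}\Psi+\nu_1^*\chi_1+\nu_2^*\chi_2,\qquad -\Delta\Psi=qU^{q-1}\Phi,\qquad \int\chi_i\Psi=0 .
$$

By (11), $|\Phi|\le C(1+|y|)^{-a-\eta}$ and $|\Psi|\le C(1+|y|)^{-b-\eta}$. Thus $(\Phi,\Psi)$ lies in $L^{q+1}\times L^{p+1}$, with Laplacian in $L^s\times L^{(q+1)/q}$. By (6), the same holds for $Y^l$. All these functions are therefore Newton potentials, and Fubini's theorem justifies integration by parts.

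Test the first equation with $Y_2^l$ and the second with $Y_1^l$, and add. This gives $\nu_l^*=0$. By [FKP] and evenness, $(\Phi,\Psi)$ is a combination of $Y^1$ and $Y^2$. The orthogonality conditions make it zero.

*Away from the circle.* Let $\mathcal C$ be the limiting circle, of radius $r_*$. We have $|\Delta z|\le C\rho^{-b-2}$ and $b+2<N-1$. So $\Delta z$ is bounded in $L^\beta(B)$ for some $\beta>1$, and it is locally bounded on $\overline B\setminus\mathcal C$. Hence $z\to z_*$ weakly in $W^{2,\beta}(B)$ and locally uniformly on $\overline B\setminus\mathcal C$.

Off $\mathcal C$ we have $\bar z\to-(u_0,v_0)$, and $f',g'$ are even. Therefore $z_*=K(\mathcal F'(u_0,v_0)z_*)$ in all of $B$. The coefficients are bounded, so iterating this identity gives $z_*\in H_0^1(B)^2$. By (H), $z_*=0$.

*Conclusion.* For each fixed $R$, the quantity $\rho^a|\phi|+\rho^b|\psi|$ tends to zero uniformly on $\{\rho\le R\delta\}$ and on $\{\rho\ge1/R\}$. Elsewhere it is at most $CR^{-\eta}+o(1)$, by (11). So $\|z\|+|\nu|\to0$, a contradiction. ∎

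### 3.4 Proof of Theorem 2

**The correction.** Let $\mathcal N(z)=\mathcal F(\bar z+z)-\mathcal F(\bar z)-\mathcal F'(\bar z)z$. By (9), $pb=a+2$ and $qa=b+2$,

$$
\|\mathcal N'(z)z'\|_*\le C\|z\|^{p-1}\|z'\|\qquad(\|z\|\le1).
$$

Apply Lemma 7 with $e=E+\mathcal N(z)$, and use the contraction principle in a small ball whose radius is independent of $k$. We obtain a unique small solution $(z,\nu)$ of

$$
\bar z+z=K\big(\mathcal F(\bar z+z)+\Lambda\nu\big),\qquad \int_B\hat\chi_i\psi=0\quad(i=1,2). \tag{12}
$$

It satisfies $\|z\|+|\nu|+\|\Delta z\|_*\le C\varepsilon^{1/2+\sigma}$.

The linearization of (12) is invertible, by Lemma 7 and the bound on $\mathcal N'$. By the implicit function theorem, $(z,\nu)$ is $C^1$ in $(r,t)$. By (12), $\bar z+z$ is then also $C^1$ with values in $H_0^1(B)^2$.

For $0\le\tau\le1$, the pair $e^\tau=-\Delta(\bar z+\tau z)-\mathcal F(\bar z+\tau z)$ satisfies $\|e^\tau\|_*\le C\varepsilon^{1/2+\sigma}$. Since $a+b+2=N$,

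$$
\Big|\frac{d}{d\tau}I(\bar z+\tau z)\Big|=\Big|\int_B(e_1^\tau\psi+e_2^\tau\phi)\Big|\le C\varepsilon^{1+2\sigma}\int_B\rho^{-N}=o(k\varepsilon).
$$

So the expansion in Lemma 6 also holds for $I(\bar z+z)$.

**Choice of parameters.** Since $m>a$, there is $t_*>0$ with $c_*:=H(r_0)t_*^a-C_0t_*^m>0$. Fix $T$ so large that $1/T<t_*<T$ and

$$
H(r_0)t^a-c_0t^m<c_*\qquad\text{for }t=T\text{ and }t=1/T .
$$

Let $(r_k,t_k)$ maximize $I(\bar z+z)$ on $\mathcal P$. Comparison with $(r_0,t_*)$ shows that $1/T<t_k<T$ for large $k$. In the comparison with $(r_0,t_k)$ the term $D_k(t_k)$ cancels, so $H(r_k)\ge H(r_0)-o(1)$. Hence $r_k\to r_0$, and the maximum is interior.

**The multipliers vanish.** Use $(r,\delta)$ as coordinates, and put $\partial^1=-\delta\partial_r$ and $\partial^2=-\delta\partial_\delta$. At the maximum, (12) gives

$$
0=\partial^lI(\bar z+z)=\sum_{i=1}^2\nu_i\int_B\hat\chi_i\,\big(\partial^l\widetilde W+\partial^l\psi\big)\qquad(l=1,2). \tag{13}
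$$

Differentiating the orthogonality conditions gives

$$
\int_B\hat\chi_i\,\partial^l\psi=-\int_B\psi\,\partial^l\hat\chi_i=O(k\|z\|)=o(k).
$$

By (6), $|\partial^lV_j|\le CV_j$. In particular, the harmonic function $\partial^l(W-\widetilde W)$ is $O(k\varepsilon)$. Together with (7), this gives

$$
\delta^b(\partial^l\widetilde W)(\xi_1+\delta y)=Y_2^l(y)+o(1)\qquad(|y|\le1).
$$

Thus (13) reads $k(\nu_l+o(|\nu|))=0$ for $l=1,2$, and so $\nu=0$.

It follows that $(u_k,v_k)=-(\bar z+z)$ is a continuous, hence classical, solution of (1). It has the stated form and energy. At the origin it tends to $(u_0(0),v_0(0))$, while $(\delta^au_k,\delta^bv_k)(\xi_1)\to-(U(0),V(0))$. So both components change sign. ∎
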